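\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem*{MT1}{Theorem 1}
\newtheorem*{MT2}{Theorem 2}
\newtheorem*{MT3}{Theorem 3}
\newtheorem*{COR}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\ind}{\mathbbm{1}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title[Limiting distributions for balls]{The possible limiting distributions for the number of visits to balls in smooth dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

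\begin{abstract}
We determine all laws that can arise, along a sequence of radii and on a set of centres of positive measure, as limits of the visits to metric balls in a volume preserving system of dimension $d\ge3$. They are the laws of the times at which a stationary point process in $\R\times\R^d$ visits a ball. Smoothness adds no restriction: a single $C^\infty$ diffeomorphism of the torus, measurably isomorphic to a translation, has all of these limits. In contrast to the case of general target sets, many entry time laws are excluded. The largest possible gap in the return time law is the sphere packing density of $\R^d$, and the smallest possible bound on the entry time is the covering density. We also determine the limits that hold at almost every centre for all metrics at once, and show that their variance is at least Poissonian.
\end{abstract}

\maketitle

\section{Introduction}

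By Kac's theorem~\cite{K47} an orbit of an ergodic system comes back to a set $B$ once in $1/\mu(B)$ steps on average. The basic problem in the statistics of recurrence is to find the laws that describe the visits on this time scale when $B$ shrinks. If the target sets may be chosen freely, the answer is known. Lacroix~\cite{L02} and Kupsa and Lacroix~\cite{KL} showed that in every aperiodic ergodic system the limiting entry time distributions are exactly the increasing, continuous, concave functions $F:[0,\infty)\to[0,1]$ with $F(t)\le t$. Zweim\"uller~\cite{Z16} proved the corresponding statement for the whole sequence of returns. The targets in these results are cut out of Rokhlin towers and have no geometric meaning. For cylinder sets there are non-exponential limits in rank one systems~\cite{CK}, while positive entropy imposes a restriction, the law of series of Downarowicz and Lacroix~\cite{DL}.

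On a manifold the natural targets are metric balls, and for these the known results concern particular classes of maps. The limit is Poissonian for systems with a Young tower whose tails are exponential (Chazottes and Collet~\cite{CC13}) or polynomial (Haydn and Wasilewska~\cite{HW}, P\`ene and Saussol~\cite{PS16}), under additional geometric assumptions, and for some products with a hyperbolic factor~\cite{Au}. Rotations and integrable flows lead to laws built from lattices~\cite{CF,DMS}. For the $T,T^{-1}$ transformation one finds laws built from Brownian local time~\cite{PS23}. It is natural to ask for the full list, and whether it becomes shorter when the map is smooth.

Here we answer both questions for absolutely continuous measures in dimension $d\ge3$. As in~\cite{L02,KL}, limits are taken along a sequence of targets, but now the targets are balls and the same radii have to work for a set of centres of positive measure. There is one restriction, which comes from the geometry of $\R^d$ and not from the dynamics (Theorem~1). Every law that satisfies it occurs for a $C^\infty$ diffeomorphism (Theorem~2). The laws that share with the Poisson law the property of holding almost everywhere and in all metrics form a smaller class, which we also identify (Theorem~3). Theorem~1 applies in particular to limits along all radii. We do not determine which laws occur along all radii, and we do not prove Theorem~2 for surfaces.

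The main work is in Theorem~2. We use successive conjugations as in Anosov and Katok~\cite{AK} and Fathi and Herman~\cite{FH}, but the usual form of that method does not reach the Kac time scale. To prescribe the visits to balls of radius $\rho$ one needs a conjugacy that oscillates on the scale $\rho$. Its derivatives are normally compensated by changing the translation vector by less than a high power of $\rho$, and then orbits remain almost periodic for much longer than $\rho^{-d}$ steps. If instead the vector is changed by enough to have an effect within $\rho^{-d}$ steps, the map is perturbed by about $\rho^{d+1}$ on the scale $\rho$, which is not small in $C^{d+1}$.

We avoid this by writing the conjugacy, outside a small set, as a product of a bounded number of shears of bounded frequency and of amplitude $O(\rho^{-1/2})$. The shears are carried out one after the other while the orbit takes about $\rho^{-1}$ steps to cross a thin slab. The perturbation is then $O(\rho^{1/2})$ in every $C^k$ norm. The idea of spreading a complicated map over a long piece of orbit goes back to Newhouse, Ruelle and Takens~\cite{NRT}; see also~\cite{FS}. The use of shears by step functions to permute cubes follows Banerjee and Kunde~\cite{BK}.

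Section~\ref{results} contains the statements and Section~\ref{patterns} the facts on point processes that we need. Theorem~1 and its consequences for entry times are proved in Section~\ref{proof1}, Theorem~2 in Section~\ref{proof2} and Theorem~3 in Section~\ref{proof3}. Section~\ref{periodic} contains an approximation theorem for point processes that is used in Section~\ref{proof2} and involves no dynamics.

\section{Results}\label{results}

Let $M$ be a closed Riemannian manifold of dimension $d$, and let $T:M\to M$ be a Borel map that preserves a probability measure $\mu$. Let $(y_j)_{j\in\Z}$ be the stationary sequence in which $y_0$ has law $\mu$ and $y_{j+1}=Ty_j$. The visits to a set $B$ of positive measure form the point process
$$
\N_B=\sum_{j\in\Z}\ind_B(y_j)\,\delta_{j\mu(B)}
$$
on $\R$, whose law we denote by $P_B$. Thus $S^t=\N_B((0,t])$ is the number of visits up to time $t/\mu(B)$. The first positive point of $\N_B$ is the rescaled entry time, with distribution function $F(t)=\mathbb{P}(S^t\ge1)$. We use the notation $S^t$ and $F$ for every point process on $\R$.

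A {\em pattern} is a point process $\Xi$ on $\R\times\R^d$, with multiple points allowed, whose law is invariant under all translations and whose intensity is at most $1$. The first coordinate is time. By an {\em ellipsoid} we always mean an open ellipsoid in $\R^d$ with centre $0$ and volume $1$, and $\B$ is the round one. For an ellipsoid $E$ let $P_{\Xi,E}$ be the law of the point process $\Xi(\,\cdot\times E)$ on $\R$. Put
$$
\G_d=\{P_{\Xi,\B}:\ \Xi\text{ is a pattern}\}.
$$

\begin{MT1}
Let $\mu$ be absolutely continuous with respect to volume, and let $\rho_k\to0$. For $\mu$-almost every $x$ at which $P_{B_{\rho_k}(x)}$ converges, the limit belongs to $\G_d$. For $\mu$-almost every $x$ at which the law of the rescaled entry time converges on $[0,\infty]$, the limit is the entry time law of an element of $\G_d$.
\end{MT1}

\noindent No smoothness or ergodicity is assumed here. The next theorem shows that assuming both does not shorten the list. We write $|\cdot|$ for Lebesgue measure on the flat torus $\T^d=\R^d/\Z^d$.

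\begin{MT2}
Let $d\ge3$ and $\varepsilon>0$. There exist a volume preserving $C^\infty$ diffeomorphism $T$ of $\T^d$ and a set $Y$ with $|Y|>1-\varepsilon$ such that for every $P\in\G_d$ there is a sequence $\rho_k\to0$ with
$$
P_{B_{\rho_k}(x)}\longrightarrow P\qquad\text{for all }x\in Y.
$$
The map $T$ is uniquely ergodic and measurably isomorphic to a translation of $\T^d$.
\end{MT2}

\noindent The restriction in Theorem~1 is already visible in the entry time. Let $\delta_d$ be the greatest density of a packing of $\R^d$ by equal balls, and $\vartheta_d$ the least density of a covering. By~\cite{HLV}, the equality $F(t)=t$ means that the limiting return time is at least $t$ almost surely.

\begin{COR}
Let $F$ be the entry time distribution of an element of $\G_d$. If $F(t)=t$ then $t\le\delta_d$, and if $F(t)=1$ then $t\ge\vartheta_d$. Both bounds are attained in $\G_d$, and so for $d\ge3$ they are attained by a $C^\infty$ diffeomorphism.
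\end{COR}

\noindent In dimension three the largest possible gap is therefore $\pi/\sqrt{18}$, by the Kepler conjecture~\cite{Ha}. As $d\to\infty$ the largest gap decreases exponentially, and a bound on the entry time has to grow at least linearly~\cite{Ro}. The law $F(t)=\min(t,1)$, which is allowed in~\cite{KL}, is excluded in every dimension $d\ge2$.

Finally we consider limits that depend neither on the centre nor on the metric. Let $\Delta\subset SL_d(\R)$ be the group of upper triangular matrices with positive diagonal. It acts on $\R\times\R^d$ through the second factor. Put
$$
\U_d=\{P_{\Xi,\B}:\ \Xi\text{ is a pattern whose law is $\Delta$-invariant}\}.
$$
Call $P$ a {\em universal limit} of a volume preserving map of $\T^d$ if there is a sequence $\rho_k\to0$ such that, for every smooth Riemannian metric whose volume is Lebesgue measure, $P_{B_{\rho_k}(x)}\to P$ for almost every $x$.

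\begin{MT3}
Let $d\ge3$. Every universal limit of a volume preserving Borel map of $\T^d$ belongs to $\U_d$. The diffeomorphism in Theorem~2 can be chosen so that every element of $\U_d$ is a universal limit of it. Every $P\in\U_d$ satisfies
\begin{equation}\label{variance}
\ev\,S^t(S^t-1)\ \ge\ (\ev\,S^t)^2\qquad\text{for all }t>0.
\end{equation}
\end{MT3}

\noindent The Poisson process gives equality in~\eqref{variance}. The class $\U_d$ contains every stationary Cox process of intensity at most one: if it is directed by $\Lambda(dt)$, let $\Xi$ be directed by $\Lambda(dt)\,du$. It also contains the non-Poissonian law obtained from a random affine lattice of covolume one in $\R^{1+d}$, which appears in~\cite{DMS} as an average over frequencies. Marklof's question on point processes invariant under all volume preserving affine maps, discussed in~\cite{FM}, is closely related to a more explicit description of $\U_d$.

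\section{Patterns}\label{patterns}

Spaces of locally finite counting measures carry the vague topology, and $\Rightarrow$ denotes convergence in law. We use two standard facts~\cite[Chapter~4]{Ka}. A sequence of point processes $\Xi_k$ is relatively compact if $\Xi_k(\phi)$ is tight for every continuous $\phi\ge0$ of compact support. Also $\Xi_k\Rightarrow\Xi$ if and only if $\Xi_k(\phi)\Rightarrow\Xi(\phi)$ for all such $\phi$. We fix a metric $\dist$ for the weak convergence of laws.

\vspace{3mm}
\noindent{\bf (I) Compactness:}
Suppose that for all $\phi$ as above and all $C>0$
\begin{equation}\label{intensity}
\limsup_{k\to\infty}\ev\min(\Xi_k(\phi),C)\le\int\phi .
\end{equation}
Then the sequence is relatively compact by Markov's inequality. Letting $C\to\infty$ shows that the intensity measure of every limit is bounded by Lebesgue measure. In particular, the laws of patterns form a compact convex set.

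\vspace{3mm}
\noindent{\bf (II) Counting in an ellipsoid:}
Let $\Xi_k\Rightarrow\Xi$, where $\Xi$ is a pattern, and let $E_k\to E$ be ellipsoids. Almost surely $\Xi$ has no point in $\R\times\partial E$. Hence $\Xi_k(\,\cdot\times E_k)\Rightarrow\Xi(\,\cdot\times E)$. It follows that the convergence $\Xi_k(\,\cdot\times E)\Rightarrow\Xi(\,\cdot\times E)$ is uniform over compact sets of ellipsoids, and that $\G_d$ is compact and convex.

\vspace{3mm}
\noindent{\bf (III) Small changes:}
Let $\Xi_k\Rightarrow\Xi$. Then $\Xi'_k\Rightarrow\Xi$ in each of the following cases.
\begin{itemize}
\item[a)] On every bounded set, $\Xi_k'$ and $\Xi_k$ coincide with probability tending to one.
\item[b)] $\Xi_k'$ is obtained by moving the points of $\Xi_k$, and for every bounded set the largest displacement of a point that starts or ends in it tends to zero in probability.
\end{itemize}
Indeed, in both cases $\Xi_k'(\phi)-\Xi_k(\phi)\to0$ in probability. In case b) this follows from tightness and the uniform continuity of $\phi$.

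\vspace{3mm}
\noindent{\bf (IV) Changing the target or the map:}
For an interval $I$ we have $\ev\,\N_B(I)\le|I|+1$, so the laws $P_B$, for all $T$ and $B$, form a relatively compact set. The probability that the visits to $B$ and to $B'$ differ at some time $|j|\le t/\mu(B)$ is at most $(2t+1)\mu(B\triangle B')/\mu(B)$. By (III),
\begin{equation}\label{target}
\dist(P_B,P_{B'})\to0\qquad\text{as}\quad\mu(B\triangle B')/\mu(B)\to0,
\end{equation}
uniformly in $T$. Next let $T$ be a volume preserving diffeomorphism of $\T^d$, and fix $r>0$ and a compact set $\mathcal{E}$ of ellipsoids. A given iterate of $y_0$ lies near the boundary of $x+rE$ only with small probability. So by (III) the law $P_{x+rE}$ depends continuously on $T$, uniformly in $x\in\T^d$ and $E\in\mathcal{E}$.

\section{Proof of Theorem~1}\label{proof1}

We first show that an orbit, seen from a randomly chosen centre, looks like a pattern. Convexity then gives the statement for individual centres. The Corollary is proved at the end of the section.

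\subsection{Averaging over the centre}

Let $h$ be the density of $\mu$. Let $A\subset\{h>0\}$ be a Borel set of positive volume whose closure lies in an open set with a smooth orthonormal frame. For $x$ in this open set let $e_x:\R^d\to M$ be the exponential map in that frame. Define $r_k$ so that $r_k\B$ has radius $\rho_k$. Then $B_{\rho_k}(x)=e_x(r_k\B)$ for large $k$. Put
$$
\Xi_k^x=\sum_j\delta_{\left(j\,h(x)r_k^d,\ r_k^{-1}e_x^{-1}(y_j)\right)},
$$
where the sum is over those $j$ for which $y_j$ is within the injectivity radius of $x$. If $h(x)=0$ put $\Xi_k^x=0$. Let $\mathsf{x}$ be uniformly distributed in $A$ and independent of $(y_j)$.

\begin{lem}\label{average}
The sequence $\Xi_k^{\mathsf{x}}$ is relatively compact and all its limits are patterns. All limits of the averaged laws $\ev\,P_{B_{\rho_k}(\mathsf{x})}$ belong to $\G_d$.
\end{lem}

\begin{proof}
If $x\in A$ is a Lebesgue point of $h$, then $\ev\,\Xi_k^x(\phi)\to\int\phi$. Since
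$$
\ev\min(\Xi_k^x(\phi),C)\le\min(\ev\,\Xi_k^x(\phi),C),
$$
dominated convergence gives~\eqref{intensity} for $\Xi_k^{\mathsf x}$. Let $\Xi$ be a limit along a subsequence.

The law of $\Xi_k^x$ is invariant under time shifts by multiples of $h(x)r_k^d$, and this number tends to zero. By (III), $\Xi$ is invariant under all time shifts.

Now fix $v\in\R^d$ and put $\psi_k(x)=e_x(r_kv)$. These maps tend to the identity in $C^1$ on a neighbourhood of $\bar A$. Composition with such maps is continuous in $L^1$. Hence the law of $\psi_k(\mathsf{x})$ tends to the law of $\mathsf{x}$ in total variation, and $h(\psi_k(\mathsf{x}))/h(\mathsf{x})\to1$ in probability. The first fact gives $\Xi_k^{\psi_k(\mathsf{x})}\Rightarrow\Xi$ along the subsequence. On the other hand,
$$
r_k^{-1}e_{\psi_k(x)}^{-1}\bigl(e_x(r_ku)\bigr)\to u-v
$$
uniformly for $x\in A$ and bounded $u$, and the same holds for the inverse maps. By the second fact and (III), $\Xi_k^{\psi_k(\mathsf{x})}$ converges along the subsequence to the translate of $\Xi$ by $-v$. So $\Xi$ is a pattern.

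Finally, $\N_{B_{\rho_k}(x)}$ is obtained from $\Xi_k^x(\,\cdot\times\B)$ by multiplying time by $\mu(B_{\rho_k}(x))/(h(x)r_k^d)$. This factor tends to $1$ at Lebesgue points. The last assertion now follows from (II) and (III).
\end{proof}

\subsection{Individual centres}

Let $\pi$ be either the identity on counting measures on $\R$, or the map to $[0,\infty]$ that gives the first positive point. The latter is continuous at every measure without an atom at $0$. So in both cases $\pi$ is continuous almost everywhere for every $P\in\G_d$, and $\pi_*\G_d$ is compact and convex. By the Hahn--Banach theorem and separability, it is the intersection of countably many sets of probability measures of the form $\{\nu:\int f\,d\nu\le c\}$, with $f$ bounded and continuous.

Fix such a pair $(f,c)$. Let $A$ be the set of $x$ at which $\pi_*P_{B_{\rho_k}(x)}$ has a limit $\nu_x$ with $\int f\,d\nu_x>c$. If $\mu(A)>0$, we can shrink $A$ so that Lemma~\ref{average} applies. By the lemma and dominated convergence, $\ev\,\nu_{\mathsf{x}}\in\pi_*\G_d$. But the integral of $f$ with respect to this measure exceeds $c$. Hence $\mu(A)=0$, and Theorem~1 follows. \qed

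\subsection{Proof of the Corollary}

Recall that $\delta_d$ is the limit, for large cubes, of the greatest number of disjoint translates of $\B$ in the cube divided by its volume. Likewise $\vartheta_d$ is the limit for the least number of translates of $\bar\B$ that cover the cube.

Given a pattern $\Xi$, put $\Pi=\Xi((0,t]\times\cdot\,)$. This is a stationary point process in $\R^d$ of intensity at most $t$, and $S^t=\Pi(\B)$ is the number of balls $u+\B$, $u\in\Pi$, that contain the origin.

If $F(t)=t$, then $\ev\,S^t\le t=\mathbb{P}(S^t\ge1)$. So $S^t\le1$ almost surely and the intensity is exactly $t$. By stationarity no rational point lies in two of the balls. They therefore form a packing, and counting in large cubes gives $t\le\delta_d$. If $F(t)=1$, then every rational point is covered. So the closed balls cover $\R^d$, and $t\ge\vartheta_d$.

Conversely, take optimal configurations for large cubes, repeat them periodically, translate them at random and pass to a limit in law. This gives a stationary packing $\Pi$ of intensity $t=\delta_d$, or a stationary covering $\Pi$ of intensity at most $t=\vartheta_d$. Let $U$ be uniform in $[0,t)$ and independent of $\Pi$. Then $(t\Z+U)\times\Pi$ is a pattern, with $F(t)=t$ in the first case and $F(t)=1$ in the second. \qed

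\section{Proof of Theorem~2}\label{proof2}

We begin by stating the inductive step, Proposition~\ref{step}. Its proof takes up Sections~\ref{cell} to~\ref{error}. In Section~\ref{cell} we encode a periodic approximation of the pattern in a rearrangement $\Phi$ of the unit cell. In Section~\ref{shears} we show that a rescaled copy of $\Phi$ is, outside a small set, a short product of shears of low frequency. Section~\ref{slab} turns this product into a conjugacy and contains the $C^\infty$ estimate. The orbits are computed in Section~\ref{orbits} and the errors are collected in Section~\ref{error}. In Section~\ref{limit} we pass to the limit.

\subsection{The inductive step}

Put $m=d-1\ge2$. We write points of $\T^d$ as $(z,w)$, with $z\in\T$ and $w=(w_1,\dots,w_m)\in\T^m$. The index $0$ refers to $z$. Let $R_a$ be the translation by $a$. We call $a=(a_0,a')$ {\em admissible} if its coordinates are rational with pairwise coprime denominators $q_0,\dots,q_m$. Admissible vectors are dense.

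For a volume preserving diffeomorphism $T$, a centre $x$ and $r>0$ put
$$
\Xi_r^x(T)=\sum_{j\in\Z}\ \sum_{\substack{u\in\R^d\\ x+ru\,\equiv\,T^jy}}\delta_{(jr^d,\,u)},
$$
where $y$ is uniform in $\T^d$ and the congruence is modulo $\Z^d$. If $rE$ embeds in the torus, then $\N_{x+rE}=\Xi_r^x(T)(\,\cdot\times E)$.

\begin{prop}\label{step}
Let $a$ be admissible and let $\Xi$ be a pattern. There are volume preserving $C^\infty$ diffeomorphisms $K_\ell$, vectors $a_\ell\to a$ and numbers $r_\ell\to0$ such that, with $T_\ell=K_\ell R_{a_\ell}K_\ell^{-1}$, the following hold as $\ell\to\infty$:
\begin{itemize}
\item[(i)] $T_\ell\to R_a$ in $C^\infty$;
\item[(ii)] $K_\ell\to\id$ in measure, and $DK_\ell$ equals a constant matrix outside a set whose measure tends to zero;
\item[(iii)] the law of $\Xi_{r_\ell}^x(T_\ell)$ tends to the law of $\Xi$, in measure as a function of $x$.
\end{itemize}
\end{prop}

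\noindent For each integer $\ell\ge2$, Theorem~\ref{approx} below provides a multiple $L$ of $\ell$, the numbers
$$
\tau=\frac1{\ell L^m},\qquad J=\ell^2L^m,
$$
and a $J$-periodic sequence $p_i=(p_i^1,\dots,p_i^m)\in[0,1)^m$, $i\in\Z$, with the following property. The configuration
\begin{equation}\label{gamma}
\Gamma_\ell=\sum_{i\in\Z}\ \sum_{\lambda\in\ell\Z\times L\Z^m}\delta_{\left(i\tau,\ (i/\ell,\,Lp_i)+\lambda\right)}
\end{equation}
is invariant under $\ell\Z\times\ell\Z\times L\Z^m$, and its translate by a vector that is uniform modulo this lattice converges in law to $\Xi$.

Until the end of Section~\ref{error} we work with one value of $\ell$. The last parameter to be chosen is a large number $n$, and we shall take $r_\ell=1/n$. Implied constants may depend on $a$, on $\ell$ and on all choices made before $n$.

\subsection{Rearranging the unit cell}\label{cell}

A {\em step shear} is a map of $\R^m$ that replaces one coordinate $w_i$ by $w_i+\alpha(w_j)$, where $j\ne i$ and $\alpha$ is a $1$-periodic step function. Step shears preserve volume and commute with the translations by $\Z^m$.

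Put $g=\ell L$. Divide $[0,1)$ into $g^2$ equal intervals $I_\gamma$, indexed by $\gamma\in(\Z/g\Z)^2$, and write $\gamma(w_2)=\gamma$ if the fractional part $\{w_2\}$ lies in $I_\gamma$. Put
$$
U(w)=\bigl(\gamma(w_2)/g,\ w_3,\dots,w_m\bigr)\in\R^m/\Z^m .
$$
This does not depend on $w_1$. Distances in this section are taken in the maximum norm.

\begin{lem}\label{rearrange}
There is a finite product $\Phi$ of step shears with the following property. Fix $w_2,\dots,w_m$ and $i\in\Z$. Then there is a point $\xi\in\R^m$, congruent to $p_i+U(w)$ modulo $\Z^m$, such that
$$
|\Phi(w)-\xi|\le 2/g\qquad\text{whenever}\quad\floor{Jw_1}=i.
$$
\end{lem}

\begin{proof}
We first work in the coordinates $(w_1,w_2)$. Divide $[0,1)^2$ into $g^2$ equal squares, indexed in the natural way by $(\Z/g\Z)^2$, and divide each of them into $J$ equal vertical strips. For $0\le i<J$ we want to send the rectangle $[i/J,(i+1)/J)\times I_\gamma$ onto strip number $i$ of the square with index
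$$
\gamma+(\floor{gp_i^1},\floor{gp_i^2}).
$$
This assignment is a bijection from rectangles to strips. All of them have the same area and are unions of cells of the square grid of mesh $1/(Jg^2)$. So it is realised by a permutation $\Psi$ of the grid cells, acting by translations. By exchanging two cells in one strip we can make $\Psi$ even. Extend $\Psi$ to $\R^2$ so that it commutes with $\Z^2$.

We claim that $\Psi$ is a product of step shears. Fix a cell $c$. Let $\sigma_1$ move the row of $c$ and its integer translates one cell to the right, and let $\sigma_2$ move the column of $c$ and its integer translates one cell up. Both are step shears. The map $\sigma_1\sigma_2\sigma_1^{-1}$ is the shift along the same columns, with $c$ and its integer translates replaced by their right neighbours. Hence $\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}$ is the cycle
$$
c\mapsto\sigma_1c\mapsto\sigma_2c\mapsto c,
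$$
repeated periodically. The same holds with the directions left and down. The supports of those $3$-cycles that lie in $[0,1)^2$ form a connected family that covers all cells. So these cycles generate the alternating group, which proves the claim.

After $\Psi$ has been applied, $i$ modulo $J$ can be read off from $w_1$ as the number of the strip. So for $3\le s\le m$ there is a step shear that adds $p_i^s$ to $w_s$. Let $\Phi$ be $\Psi$ followed by these shears. The segment $\floor{Jw_1}=i$ lies in one integer translate of one rectangle. Its image therefore lies in one translate of one strip in the first two coordinates, and is constant in the others. This gives the lemma.
\end{proof}

\subsection{Fine shears from coarse ones}\label{shears}

The next identity produces frequency $N$ from amplitude $\sqrt N$.

\begin{lem}\label{baker}
Let $N=\nu^2$ with $\nu\ge2$ an integer, and let $t$ be a $1$-periodic step function. Define maps of $\R^2$ by
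\begin{align*}
G_1(u,v)&=\Bigl(u,\ v-\tfrac{\nu-1}N\{u\}\Bigr), & G_2(u,v)&=\bigl(u+(\nu+1)\{v\},\ v\bigr),\\
G_3(u,v)&=\bigl(u,\ v+(\nu-1)\{u\}\bigr), & G_0(u,v)&=\bigl(u+t(v)/N,\ v\bigr),
\end{align*}
and put $G=G_3G_2G_1$. Then
$$
G^{-1}G_0\,G(u,v)=\bigl(u+t(Nv),\ v\bigr)
$$
outside a $\Z^2$-periodic set of density at most $6\|t\|_\infty$.
\end{lem}

\begin{proof}
All the maps commute with $\Z^2$, so let $0\le u<1$. Denote the successive images of $(u,v)$ by $(u,v_1)$, $(u_2,v_1)$ and $(u_2,v_3)$. Since $(\nu-1)(\nu+1)=N-1$, we have modulo $1$
$$
u_2\equiv u/N+(\nu+1)v,\qquad v_3\equiv v_1+(\nu-1)u_2\equiv Nv .
$$
Suppose that none of $u$, $v_1$, $u_2$ is within $\|t\|_\infty$ of an integer. As the maps preserve area, this excludes a set of density at most $6\|t\|_\infty$. If we add to $u$ a number $s$ with $|s|\le\|t\|_\infty$, then no fractional part jumps, and $v_1$, $u_2$, $v_3$ change by $-(\nu-1)s/N$, $s/N$ and $0$. For $s=t(Nv)=t(v_3)$ this says that $G(u+s,v)=G_0G(u,v)$.
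\end{proof}

By the prime number theorem we can choose, for large $n$, distinct primes $\nu_1,\dots,\nu_m$ that do not divide $q_0\cdots q_m$, such that
$$
n_i:=q_i\nu_i^2\sim n/L\qquad(1\le i\le m)
$$
as $n\to\infty$. We also choose a multiple $N_0$ of $q_0\cdots q_m$ with $n_0:=q_0N_0\sim n/\ell$. The numbers $q_0,n_1,\dots,n_m$ are pairwise coprime. Let $D$ be the diagonal matrix with entries $n_1,\dots,n_m$, and put
$$
\Phi_n=D^{-1}\Phi D .
$$
This defines a volume preserving piecewise translation of $\T^m$. It moves points by $O(1/n)$ and commutes with the translations by $D^{-1}\Z^m$.

Each factor of $\Phi_n$ has the form $w_i\mapsto w_i+\alpha(n_jw_j)/n_i$. We apply Lemma~\ref{baker} to it with
$$
u=q_iw_i,\qquad v=q_jw_j,\qquad\nu=\nu_j,\qquad t=\alpha/\nu_i^2 .
$$
If the factors of a product of measure preserving maps are changed on sets of total measure $\eta$, and remain measure preserving, then the product is changed on a set of measure at most $\eta$. So outside a set of measure $O(1/n)$ the map $\Phi_n$ is a product of $I$ maps of the form
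$$
w\mapsto w+\kappa\,\varphi(w_j)\,\mathbf{e}_i,\qquad i\ne j,\qquad\kappa=O(\sqrt n),
$$
where $\mathbf e_i$ is a coordinate vector and $\varphi$ is piecewise affine with period $1/q_j$. The number $I$ and the functions $\varphi$ do not depend on $n$; only the coefficients $\kappa$ do.

Replace each $\varphi$ by a $C^\infty$ function of the same period, independent of $n$, that agrees with it outside a set of measure $1/(3\ell I)$. We obtain smooth vector fields $X_1,\dots,X_I$ on $\T^m$, each of the form $\kappa\varphi(w_j)\mathbf{e}_i$ with $i\ne j$. Their flows are $\chi_s^\theta(w)=w+\theta X_s(w)$. These preserve volume and commute with the translation by $a'$. We have
\begin{equation}\label{cheap}
\|X_s\|_{C^k}=O(\sqrt n)\qquad\text{for every fixed }k,
\end{equation}
and for large $n$
\begin{equation}\label{agree}
\chi_I^1\circ\dots\circ\chi_1^1=\Phi_n\quad\text{outside a set $Z'\subset\T^m$ with }|Z'|\le\frac1{2\ell}.
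\end{equation}

\subsection{The conjugacy}\label{slab}

Let $\langle z\rangle$ be the distance from $z$ to $q_0^{-1}\Z$. Choose $\delta>0$, independent of $n$, so small that the set
$$
Z=\{(z,w):\ \langle z\rangle\le(I+1)\delta\ \text{ or }\ w\in Z'\}
$$
has measure at most $1/\ell$. For $1\le s\le I$ let $\theta_s$ be a smooth function of period $1/q_0$ that equals $0$ for $\langle z\rangle\le s\delta$ and $1$ for $\langle z\rangle\ge(s+1)\delta$. Define
$$
K(z,w)=\bigl(z,\ \chi_I^{\theta_I(z)}\circ\dots\circ\chi_1^{\theta_1(z)}(w)\bigr).
$$
This is a volume preserving diffeomorphism that commutes with $R_a$. It is the identity for $\langle z\rangle\le\delta$, and by~\eqref{agree} it equals $\id\times\Phi_n$ outside $Z$.

In the layer $s\delta\le\langle z\rangle\le(s+1)\delta$ the factors applied before $\chi_s$ do not depend on $z$, and those applied after it are the identity. Therefore
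\begin{equation}\label{push}
K_*\partial_z=\partial_z+\sum_{s=1}^I\theta_s'(z)X_s .
\end{equation}
The large derivatives of $K$ do not appear in this formula. They would appear in the image of any other constant vector field, so we let the orbit move in the $w$-direction only where $K$ is the identity.

Put $Q'=q_0n_1\cdots n_m$ and $Q=N_0Q'=n_0n_1\cdots n_m$, so that $Q\sim\tau n^d$. Let
$$
b=\frac1{n_0}\Bigl(1+\frac1{\ell^2Q}\Bigr),\qquad
\beta_0=\Bigl(\frac1{n_1},\dots,\frac1{n_m}\Bigr),\qquad
\beta=\beta_0+\frac{\mathbf{e}_1}{JQ'n_1}.
$$
Let $\psi$ be a smooth function of period $1/q_0$, independent of $n$, that is supported in $\langle z\rangle<\delta$ and has integral $1$ over a period. Let $f$ be the time one map of the vector field
$$
X=b\,(\partial_z+\psi(z)\beta),
$$
composed with $R_a$. Note that $R_a$ preserves $X$.

The map $f$ is conjugate to a translation. Let $\zeta$ be a primitive of $\psi-q_0$, which has period $1/q_0$, and put $V(z,w)=(z,w+\zeta(z)\beta)$. Then $V$ commutes with $R_a$ and carries the constant field $b\,(1,q_0\beta)$ to $X$. So with
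$$
a_\ell=a+b\,(1,q_0\beta),\qquad K_\ell=KV,
$$
we have $f=VR_{a_\ell}V^{-1}$ and $T_\ell=KfK^{-1}$.

Thus $T_\ell$ is $R_a$ composed with the time one map of $K_*X$. By~\eqref{push} and~\eqref{cheap},
$$
K_*X=b\Bigl(\partial_z+\sum_s\theta_s'X_s+\psi\beta\Bigr),\qquad\|K_*X\|_{C^\ell}=O(n^{-1/2}).
$$
This proves Proposition~\ref{step}(i), and $a_\ell\to a$, provided $n$ is chosen large enough for each $\ell$.

The map $V$ moves points by $O(1/n)$, and $DV$ is constant where $\langle z\rangle\ge\delta$. Outside $Z$ the map $K$ agrees with a piecewise translation by vectors of size $O(1/n)$. In particular $DK$ is the identity almost everywhere outside $Z$. Since $|Z|\le1/\ell$, this proves (ii).

\subsection{The orbits}\label{orbits}

For $y=(z,w)\in[0,1)^d$ and $j\in\Z$ put
$$
k_j=\floor{q_0z+j/N_0}-\floor{q_0z},\qquad
\hat y_j=\bigl(z+ja_0+jb,\ w+ja'+k_j\beta\bigr).
$$
We show in Section~\ref{error} that $\hat y_j=f^jy$ for most $j$. Here we describe the points $(\id\times\Phi_n)(\hat y_j)$.

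Let $C\subset\T^d$ be the group $\prod_{i=0}^m(n_i^{-1}\Z/\Z)$, which has $Q$ elements. The points
$$
c_j=ja+(j/n_0,\ k_j\beta_0)
$$
belong to $C$. Since $\id\times\Phi_n$ commutes with $C$,
\begin{equation}\label{orbit}
(\id\times\Phi_n)(\hat y_j)=c_j+\Bigl(z+\frac j{\ell^2Qn_0},\ D^{-1}\Phi\Bigl(Dw+\frac{k_j}{JQ'}\,\mathbf{e}_1\Bigr)\Bigr).
\end{equation}
Put $\sigma=Jn_1w_1$. For $i\in\Z$ let {\em round $i$} be the set of $j$ with $\floor{\sigma+k_j/Q'}=i$.

\begin{lem}\label{rounds}
As $j$ runs through a round, $c_j$ takes every value in $C$ exactly once.
\end{lem}

\begin{proof}
There is an integer $j_*$ such that $k_j=k$ exactly for $j=j_*+kN_0+l$ with $0\le l<N_0$. In a round, $k$ takes $Q'$ consecutive values. Since $N_0a=0$,
$$
c_j=c_{j_*}+k\,(1/q_0,\beta_0)+l\,\bigl(a+(1/n_0,0)\bigr).
$$
As $q_0,n_1,\dots,n_m$ are pairwise coprime, $(1/q_0,\beta_0)$ generates the subgroup
$$
C'=(q_0^{-1}\Z/\Z)\times\prod_{i=1}^m(n_i^{-1}\Z/\Z),
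$$
which has order $Q'$. Since $a\in C'$, the last term runs once through the $N_0$ cosets of $C'$ in $C$.
\end{proof}

Let $\hat\Xi_\ell^x$ be defined like $\Xi_{1/n}^x(T)$, but with $(\id\times\Phi_n)(\hat y_j)$ in place of $T^jy$.

\begin{lem}\label{ideal}
If $n$ is chosen large enough for each $\ell$, then $\hat\Xi_\ell^x\Rightarrow\Xi$ uniformly in $x$.
\end{lem}

\begin{proof}
In the definition of $\hat\Xi^x_\ell$ time is multiplied by $n^{-d}$ and space by $n$. We multiply instead time by $\tau/Q$, the coordinate $z$ by $\ell n_0$, and $w$ by $LD$. The two scalings differ by a linear map that tends to the identity as $n\to\infty$. So by (III) it suffices to consider the second one. It takes the preimage of $C$ in $\R^d$ to $\ell\Z\times L\Z^m$.

Let $j$ belong to round $i$. Since $|k_j-j/N_0|<1$, we have $|j/Q-(i-\sigma)|\le2$. So the scaled time is within $2\tau$ of $(i-\sigma)\tau$. Now consider the second term in~\eqref{orbit}. Its scaled $z$-coordinate is $\ell n_0z+j/(\ell Q)$, which is within $2/\ell$ of $\ell n_0z+(i-\sigma)/\ell$. By Lemma~\ref{rearrange} its scaled $w$-coordinate is within $2L/g=2/\ell$ of a point that is the same for the whole round and is congruent to $Lp_i+LU(Dw)$ modulo $L\Z^m$.

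By Lemma~\ref{rounds}, the scaled configuration is therefore obtained by translating $\Gamma_\ell$ by
$$
\bigl(-\sigma\tau,\ \ell n_0z-\sigma/\ell,\ LU(Dw)\bigr),
$$
translating again by a vector that depends only on $x$, and moving each point by at most $2/\ell$.

Now let $y$ be uniform. Then $\sigma\tau=\ell n_1w_1$ and $\ell n_0z$ are independent and uniform modulo $\ell$. The variable $U(Dw)$ is independent of both. It becomes uniform in $\R^m/\Z^m$ if we add independent uniform variables in $[0,1/g)$ to its first two coordinates, and this moves the points by at most $1/\ell$ more. The translation vector is then uniform modulo $\ell\Z\times\ell\Z\times L\Z^m$, whatever $x$ is. The lemma follows from Theorem~\ref{approx} and (III).
\end{proof}

\subsection{Estimate of the total error}\label{error}

We have
$$
f^jy=\Bigl(z+ja_0+jb,\ w+ja'+\beta\int_z^{z+jb}\psi\Bigr).
$$
So $f^jy$ and $\hat y_j$ have the same $z$-coordinate. Take $n$ so large that $|jb-j/n_0|<\delta$ for $|j|\le\ell n^d$; this is possible because $Q\sim\tau n^d$. For such $j$, if $\langle z\rangle>\delta$ and $\langle z+jb\rangle>\delta$, then the integral equals $k_j$. Hence for $y\notin Z$ there are two cases. Either $f^jy$ and $\hat y_j$ both lie in $Z$, or they are equal and lie outside $Z$. In the second case
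$$
T_\ell^j(Ky)=K(f^jy)=(\id\times\Phi_n)(\hat y_j).
$$

If $y$ is uniform, then so are $Ky$, $f^jy$ and $\hat y_j$. We use $Ky$ as the initial point for $\Xi_{1/n}^x(T_\ell)$. Fix $W\ge1$, let $\ell\ge W$, and let $W_x$ be the cube $x+n^{-1}[-W,W]^d$. The probability that $\Xi_{1/n}^x(T_\ell)$ and $\hat\Xi_\ell^x$ differ on $[-W,W]^{1+d}$ is at most
$$
|Z|+(2Wn^d+1)\bigl(|K(Z)\cap W_x|+|(\id\times\Phi_n)(Z)\cap W_x|\bigr).
$$
The integral of this bound over $x$ is at most $\bigl(1+6W(2W)^d\bigr)/\ell$. So for every $W$ the probability tends to zero in measure as a function of $x$. Together with Lemma~\ref{ideal} and (III) this proves (iii), and completes the proof of Proposition~\ref{step}. \qed

\subsection{Passing to the limit}\label{limit}

Choose patterns $\Xi_1,\Xi_2,\dots$ such that every pattern is the limit of a subsequence, and every $\Delta$-invariant pattern is the limit of a subsequence of $\Delta$-invariant terms. Let $\mathcal{E}_k$ be the compact set of ellipsoids contained in $k\B$. Let $\phi_1,\phi_2,\dots$ be dense in $C(\T^d)$. We fix a complete metric on the group of volume preserving $C^\infty$ diffeomorphisms. We also fix a complete metric for the weak topology on the group of invertible measure preserving maps, which is a Polish group.

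At the beginning of stage $k$ we have the following objects:
\begin{itemize}
\item a volume preserving $C^\infty$ diffeomorphism $H_k$ and an admissible vector $a^{(k)}$;
\item a closed $C^\infty$ neighbourhood $\mathcal{V}_k$ of $H_kR_{a^{(k)}}H_k^{-1}$;
\item a set $Y_k$ on which $D(H_k^{-1})$ equals a constant matrix $A_k\in SL_d(\R)$.
\end{itemize}
We start with $H_1=\id$ and $Y_1=\T^d$.

Apply Proposition~\ref{step} to $a^{(k)}$ and to the image of $\Xi_k$ under $A_k$. The visits of $H_kT_\ell H_k^{-1}$ to $x+r_\ell E$ are the visits of $T_\ell$ to $H_k^{-1}(x+r_\ell E)$. This set differs from
$$
H_k^{-1}(x)+r_\ell\,D(H_k^{-1})(x)E
$$
by a set of measure $o(r_\ell^d)$, uniformly in $x$ and in $E\in\mathcal{E}_k$. The ellipsoids $D(H_k^{-1})(x)E$ lie in a compact set. By Proposition~\ref{step}, (II) and~\eqref{target}, we can therefore fix $\ell$ so large that $H_{k+1}=H_kK_\ell$ and $r^{(k)}=r_\ell<1/k$ have the following properties.
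\begin{itemize}
\item[a)] The map $T'=H_{k+1}R_{a_\ell}H_{k+1}^{-1}$ lies in the interior of $\mathcal{V}_k$. Moreover $H_{k+1}$ is within $2^{-k}$ of $H_k$ in the weak metric, and $|a_\ell-a^{(k)}|<2^{-k}$.
\item[b)] $D(H_{k+1}^{-1})$ is constant on a set $Y_{k+1}\subset Y_k$ with $|Y_k\setminus Y_{k+1}|<2^{-k}\varepsilon$.
\item[c)] There is a set $\mathcal{X}_k$ with $|\mathcal{X}_k|<2^{-k}$ such that for the map $T'$, for all $x\notin\mathcal{X}_k$ and all $E\in\mathcal{E}_k$,
\begin{equation}\label{stage}
\dist\bigl(P_{x+r^{(k)}E},\ P_{\Xi_k,\,M_k(x)E}\bigr)\le1/k,\qquad M_k(x)=A_k^{-1}D(H_k^{-1})(x).
\end{equation}
\end{itemize}
By (IV), inequality~\eqref{stage} holds with $2/k$ in place of $1/k$ for all maps near $T'$.

Now move $a_\ell$ slightly, so that the translation becomes uniquely ergodic. For the conjugated map there is then a time at which the ergodic averages of $\phi_1,\dots,\phi_k$ are uniformly within less than $1/k$ of their integrals. This is an open condition. Move the vector again, to an admissible vector $a^{(k+1)}$, so little that all these conditions persist. Let $\mathcal{V}_{k+1}\subset\mathcal{V}_k$ be a closed neighbourhood of $H_{k+1}R_{a^{(k+1)}}H_{k+1}^{-1}$, of diameter at most $2^{-k}$, on which the bound on the averages and~\eqref{stage} with $2/k$ both hold. This completes stage $k$.

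Let $T$ be the point of $\bigcap_k\mathcal{V}_k$. The bounds on the averages show that Lebesgue measure is its only invariant probability measure. The maps $H_k$ converge weakly to an invertible measure preserving map $H$, and the vectors $a^{(k)}$ converge to some $a$. Since the group operations are weakly continuous, $T=HR_aH^{-1}$ almost everywhere.

The set $\mathcal{X}=\limsup_k\mathcal{X}_k$ is null by the Borel--Cantelli lemma. Put $Y=\bigcap_kY_k\setminus\mathcal{X}$. Then $|Y|>1-\varepsilon$, and for $x\in Y$ every $M_k(x)$ is the identity. Let $P=P_{\Xi,\B}\in\G_d$, and take a subsequence along which $\Xi_k\Rightarrow\Xi$. By~\eqref{stage} and (II), $P_{x+r^{(k)}\B}\to P$ along this subsequence for all $x\in Y$. This proves Theorem~2. \qed

\section{Universal Limits and Proof of Theorem~3}\label{proof3}

\subsection{Universal limits belong to $\U_d$}

Let $P$ be a universal limit, and define $r_k$ from $\rho_k$ as in Section~\ref{proof1}. For every ellipsoid $E$, the sets $x+r_kE$ are the balls of radius $\rho_k$ in a flat metric whose volume is Lebesgue measure. Apply Lemma~\ref{average} with $A=\T^d$ and the standard metric and frame, and let $\Xi$ be a limit. By (II) and dominated convergence, $P_{\Xi,E}=P$ for every $E$.

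The laws of patterns with this property thus form a nonempty set. It is convex, and it is compact by (I) and (II). The group $SL_d(\R)$ acts on it continuously by affine maps. Since $\Delta$ is solvable, hence amenable, it has a fixed point there. So $P\in\U_d$.

\subsection{Every element of $\U_d$ occurs}

Let $T$ be the map of Section~\ref{limit}, and let $\Xi$ be a $\Delta$-invariant pattern. Take a subsequence of $\Delta$-invariant patterns $\Xi_k$ that converges to $\Xi$. The group $\Delta$ acts transitively on ellipsoids. Hence $P_{\Xi_k,M_k(x)E}=P_{\Xi_k,\B}$ for all $x$ and $E$. By~\eqref{stage}, along the subsequence
$$
P_{x+r^{(k)}E}\to P_{\Xi,\B}\qquad\text{for all }x\notin\mathcal{X}\text{ and all }E.
$$
Let $\rho_k$ be the radius of $r^{(k)}\B$. In a smooth metric whose volume is Lebesgue measure, $B_{\rho_k}(x)$ differs from $x+r^{(k)}E$ by a set of measure $o(\rho_k^d)$, where $E$ is determined by the metric at $x$. By~\eqref{target}, $P_{\Xi,\B}$ is a universal limit.

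\subsection{The second moment}

We use an invariance argument of the kind found in Veech~\cite{Ve}. Let $\Xi$ be a $\Delta$-invariant pattern, put $\Pi=\Xi((0,t]\times\cdot\,)$, and let $\lambda=\ev\,S^t$ be the intensity of $\Pi$. We may assume that $S^t=\Pi(\B)$ has a finite second moment. By stationarity there is then a symmetric Radon measure $\gamma$ on $\R^d$ with
$$
\ev\,\Pi(A)\Pi(A')=\int|A\cap(A'-u)|\,d\gamma(u)
$$
for all bounded Borel sets $A$ and $A'$. The measure $\gamma$ is $\Delta$-invariant. Pairing each point with itself shows that $\gamma(\{0\})\ge\lambda$.

The group $\Delta$ contains a diagonal matrix that contracts the hyperplane $u_d=0$. So the restriction of $\gamma$ to this hyperplane is concentrated at $0$. Each of the half spaces $u_d>0$ and $u_d<0$ is an orbit of $\Delta$, and on it an invariant Radon measure is a multiple of Lebesgue measure. By symmetry, $\gamma=c_0\delta_0+c_1\,du$ with $c_0\ge\lambda$. Therefore
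$$
c_0|A|+c_1|A|^2=\ev\,\Pi(A)^2\ge\lambda^2|A|^2 .
$$
Large sets $A$ give $c_1\ge\lambda^2$. For $A=\B$ we obtain $\ev\,(S^t)^2\ge\lambda+\lambda^2$, which is~\eqref{variance}. \qed

\section{Periodic Approximation Theorem}\label{periodic}

In the configuration~\eqref{gamma} the time and the $z$-coordinate of the points are fixed in advance, and only the $w$-coordinates are free. In this section we show that such configurations still approximate every pattern. This is what allowed us in Section~\ref{proof2} to use a conjugacy that does not change $z$.

\begin{thrm}\label{approx}
Let $d=m+1\ge3$ and let $\Xi$ be a pattern. For every integer $\ell\ge2$ one can choose a multiple $L$ of $\ell$ and, with $\tau=1/(\ell L^m)$ and $J=\ell^2L^m$, a $J$-periodic sequence $p_i\in[0,1)^m$ such that the following holds. The configuration $\Gamma_\ell$ in~\eqref{gamma} is invariant under $\ell\Z\times\ell\Z\times L\Z^m$, and its translate by a vector that is uniform modulo this lattice converges in law to $\Xi$ as $\ell\to\infty$.
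\end{thrm}

\begin{proof}
The invariance holds for every choice, since $J\tau=\ell$ and $J/\ell$ is a multiple of $\ell$.

Put $L=\ell B$, where $B$ is a large integer. Divide the box $[0,\ell)^2\times[0,L)^m$ into $B^m$ cubes of side $\ell$. Fill them with independent copies of the restriction of $\Xi$ to $[0,\ell)^{1+d}$. Divide the $(t,z)$-square $[0,\ell)^2$ into $\ell^4$ small squares of side $1/\ell$. The expected number of points that project to a given small square is at most $L^m/\ell^2$.

Let $\phi_1,\phi_2,\dots$ be nonnegative continuous functions of compact support such that the Laplace functionals $\ev\,e^{-\Xi(\phi_s)}$ determine convergence in law. Keep $\ell$ fixed and let $B\to\infty$. By the law of large numbers we can fix $B$ and a realisation with the following two properties.
\begin{itemize}
\item[a)] After at most $B^m/\ell$ points are deleted, at most $L^m/\ell^2$ points project to each small square.
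\item[b)] Let $s\le\ell$, and suppose that the support of $\phi_s$ lies in $[-\ell/4,\ell/4]^{1+d}$. Consider the translates $\phi$ of $\phi_s$ whose support lies inside one of the cubes. The average over these translates of $e^{-\sum\phi(u)}$, where $u$ runs through the points of the realisation, is within $1/\ell$ of $\ev\,e^{-\Xi(\phi_s)}$.
\end{itemize}
In b) we used the stationarity of $\Xi$. Repeat the realisation periodically and translate it uniformly at random. A fixed bounded set then lies in the interior of one cube with probability $1-O(1/\ell)$. So by b) the resulting point processes converge in law to $\Xi$.

It remains to bring the configuration into the form~\eqref{gamma}. For $0\le i<J$ call the point $(i\tau,\ i/\ell\bmod\ell)$ of $[0,\ell)^2$ {\em slot $i$}. The time side of a small square contains $i\tau$ for $L^m$ consecutive values of $i$. Since $m\ge2$, this number is divisible by $\ell^2$. Hence every small square contains exactly $L^m/\ell^2$ slots.

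Delete the points in a), and assign the remaining points to distinct slots in the small squares to which they project. If slot $i$ receives a point with $w$-coordinate $w$, put $p_i=w/L$. If it receives none, put $p_i=0$.

Thus $\Gamma_\ell$ is obtained from the periodic configuration by three operations. We delete points from at most a fraction $1/\ell$ of the cubes. We move each of the other points by at most $1/\ell$ in each coordinate. We add points with $w\in L\Z^m$, which lie on the boundaries of cubes. After the random translation, the first and the third operation affect a fixed bounded set with probability $O(1/\ell)$. By (III) none of the three changes the limit.
\end{proof}

\end{document}
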